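\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\gG}{\Gamma}
\newcommand{\gs}{\sigma}
\newcommand{\gd}{\delta}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\tu}{\mathtt{u}}
\newcommand{\ls}{\widehat{l}}
\newcommand{\rs}{\widehat{r}}
\newcommand{\ms}{\widehat{m}}
\newcommand{\bs}{\widehat{b}}

\begin{document}

\title[Domain walls of the random field Ising chain]
{A short proof of the domain-wall structure of the random field Ising chain}
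\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ferromagnetic Ising chain with interaction $J=\gG/2$ in an IID
centered field of finite variance. Collin, Giacomin and Hu proved that the spins
agree with the configuration predicted by Fisher's renormalization group outside
a set of sites of density $O(\log\log\gG/\gG)$. We give a short, self-contained
proof of their theorem under the same hypothesis. One test function and the
maximum principle replace all the fluctuation theory of the original argument.
The proof also improves the bound to $O(1/\gG)$, an order that cannot be lowered
in general.

\bigskip
\noindent\emph{AMS subject classification}: 60K37, 82B44, 60K35, 60J05.
\end{abstract}

\maketitle

\section{The model and the result}

\subsection{The chain in a random field}
Let $h=(h_n)_{n\in\bbZ}$ be an IID sequence, with law $\bbP$, such that
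\begin{equation}\label{eq:hyp}
\bbE[h_1]=0\qquad\text{and}\qquad \vartheta^2:=\bbE[h_1^2]\in(0,\infty).
\end{equation}
Fix $J>0$. For integers $i\le j$ and boundary spins $a,b\in\{-1,+1\}$, the Gibbs
measure on $\{-1,+1\}^{\{i,\dots,j\}}$ is
\begin{equation}\label{eq:Gibbs}
\bP^{ab}_{i,j}(\gs)\,\propto\,
\exp\Big(J\sum_{n=i}^{j+1}\gs_{n-1}\gs_n+\sum_{n=i}^{j}h_n\gs_n\Big),
\qquad \gs_{i-1}:=a,\quad\gs_{j+1}:=b.
\end{equation}
We study $\bP^{ab}_{1,N}$ when first $N$ and then $J$ become large. The Imry--Ma
argument \cite{IM} suggests that the spins then form domains of length of order
$J^2$, whose walls are placed by the disorder. Fisher, Le Doussal and Monthus
\cite{FLDM} predicted the position of the walls. Their prediction can be phrased
in terms of a random walk version of the extrema studied by Neveu and Pitman
\cite{NP}.

\subsection{$\gG$-extrema and the Fisher configuration}
Set $\gG:=2J$, $S_0:=0$ and $S_n:=h_1+\dots+h_n$. Intervals of times are always
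intervals of integers. Almost surely $S$ is unbounded above and below, so the
following times are finite. Let $\ttt_0:=0$. For odd $j\ge1$, let
\[
\ttt_j:=\min\Big\{n>\ttt_{j-1}:\ \max_{\ttt_{j-1}\le i\le n}S_i-S_n\ge\gG\Big\},
\]
and let $\tu_j$ and $\tu_j^+$ be the first and the last time at which $S$ attains
its maximum over $[\ttt_{j-1},\ttt_j]$. For even $j\ge2$, use the same
definitions with $-S$ in place of $S$. Thus
$\ttt_{j-1}\le\tu_j\le\tu_j^+<\ttt_j$. The \emph{Fisher configuration} is
\begin{equation}\label{eq:Fisher}
s^{(F,+)}_n:=
\begin{cases}
(-1)^j&\text{if }\tu_j^+<n\le\tu_{j+1}\text{ and }
 |S_{\tu_{j+1}}-S_{\tu_j}|>\gG\text{ for some }j\ge1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is the definition of \cite{CGH}. The value $0$ records ties, and such a site
always counts as a disagreement below.

\subsection{The main result}

\begin{theorem}\label{th:main}
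Assume \eqref{eq:hyp}. For every $\gG>0$ there is a deterministic $D_\gG>0$ such
that, for almost every $h$ and all boundary spins $a,b$,
\begin{equation}\label{eq:main1}
\frac1N\big|\big\{n\in[1,N]:\ \gs_n\ne s^{(F,+)}_n\big\}\big|
\underset{N\to\infty}{\longrightarrow}D_\gG
\qquad\text{in $\bP^{ab}_{1,N}$-probability.}
\end{equation}
Moreover, there is a constant $C$, depending only on the law of $h_1$, such that
\begin{equation}\label{eq:main2}
D_\gG\le\frac C\gG\qquad\text{for every }\gG>0.
\end{equation}
\end{theorem}

With $D_\gG=O(\log\log\gG/\gG)$ in place of \eqref{eq:main2}, this is the main
theorem of Collin, Giacomin and Hu \cite[Th.~1.2]{CGH}. They ask whether their
rate is optimal, and \eqref{eq:main2} shows that it is not. They also give a lower
bound of order $1/\gG$ for Gaussian disorder. Remark~\ref{rem:lower} gives one for
every symmetric law.

\subsection{Discussion and plan of the paper}

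\subsubsection{The argument in brief}
The law of $\gs_n$ is determined by $m_n=l_{n-1}+2h_n+r_{n+1}$, where $l$ and $r$
are random walks softly confined to $[-\gG,\gG]$. Replacing the soft confinement
by hard walls gives $\ls$, $\rs$ and $\ms$, and the sign of $\ms_n$ is the Fisher
spin. The difficulty is to show that $\gs_0$ rarely contradicts the sign of
$\ms_0$.

In \cite{CGH} this is done with two separate estimates. The first says that
$|l_0-\ls_0|\le\log\log\gG+O(1)$ with high probability, and the second bounds the
mass that the law of $l_0$ gives to short intervals. Their proofs use an explicit
formula for $\ls_0$, ladder decompositions, renewal and gambler's ruin estimates,
local bounds for killed walks and a tail bound for perpetuities. We replace both
estimates by the single inequality
\[
u(y):=\bbE\big[e^{l_0-y};\ \ls_0\le y\big]\le \frac K\gG\qquad(y\in\bbR).
\]
One step of the recursions shows that $u$ is subharmonic between the walls, up to
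a source term. The source term and the boundary values are controlled by one
explicit test function, and the maximum principle concludes. Apart from textbook
facts, such as the ergodic theorem and optional stopping, no outside result is
used.

\subsubsection{Relation to earlier work}
The framework is that of \cite{CGH}, which adapts the treatment of a continuum
model in \cite{CGH1}. In particular, the chains $l,r,\ls,\rs$, the contraction
argument of Section~\ref{sec:fields} and the statement of
Proposition~\ref{th:sign} come from \cite{CGH}. We prove these facts again, in a
form that does not require $\gG$-extrema of a two-sided walk. The new part is
Proposition~\ref{th:key}, with its proof and its use in \S\,\ref{sec:proof}.

Three classical ideas also enter. Testing a stationary reflected walk against a
quadratic function goes back to Kingman \cite{Kingman}. The harmonicity of the
distribution function of a reflected walk is a form of Siegmund duality
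\cite{Siegmund}. The projections of Section~\ref{sec:sign} are the discrete play
operator; see \cite{GL,Milos} for its link with two-sided reflection. We do not
discuss the free energy of the model, for which we refer to
\cite{Collin1,Collin2,CGGH}.

\subsubsection{Organization}
Section~\ref{sec:fields} introduces $l$ and $r$ and proves a law of large numbers.
Section~\ref{sec:hard} introduces the hard wall chains, states two propositions
about them and deduces Theorem~\ref{th:main}. The two propositions are proved in
Sections~\ref{sec:key} and~\ref{sec:sign}.

\section{Effective fields and ergodic properties}\label{sec:fields}

\subsection{The infinite volume fields}
Summing out a spin that feels a field $x/2$ leaves a field $b_\gG(x)/2$ on its
neighbor. Indeed, $\sum_{\gs=\pm1}e^{x\gs/2+J\gs\gs'}$ is proportional, as a
function of $\gs'=\pm1$, to $e^{b_\gG(x)\gs'/2}$, where
\[
b_\gG(x):=\log\frac{\cosh(x/2+J)}{\cosh(x/2-J)}
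=\log\frac{e^x+e^{-\gG}}{1+e^{x-\gG}}.
\]
The function $b_\gG$ is odd, takes values in $(-\gG,\gG)$, and satisfies
\begin{equation}\label{eq:b}
0<b_\gG'(x)=\frac{\sinh\gG}{\cosh\gG+\cosh x}\le\rho:=\tanh J<1,
\qquad e^{b_\gG(x)}\le e^x+e^{-\gG}.
\end{equation}
Put $f_n(x):=b_\gG(x+2h_n)$. Each $f_n$ is continuous and nondecreasing, and maps
$[-\gG,\gG]$ into itself. Hence the limits
\begin{equation}\label{eq:lr}
l_n:=\lim_{k\to\infty}f_n\circ\dots\circ f_{n-k}(\gG),\qquad
r_n:=\lim_{k\to\infty}f_n\circ\dots\circ f_{n+k}(\gG)
\end{equation}
exist by monotonicity, lie in $[-\gG,\gG]$, and satisfy $l_n=f_n(l_{n-1})$ and
$r_n=f_n(r_{n+1})$. Set
\[
m_n:=l_{n-1}+2h_n+r_{n+1},\qquad \varphi(x):=\frac1{1+e^{-x}}.
\]

\begin{lemma}\label{th:marginal}
For every $h$, all $a,b$ and all $i\le n\le j$,
\[
\big|\bP^{ab}_{i,j}(\gs_n=+1)-\varphi(m_n)\big|\le\gG\,(\rho^{n-i}+\rho^{j-n}).
\]
\end{lemma}

\begin{proof}
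Summing out the spins from both ends gives
\[
\bP^{ab}_{i,j}(\gs_n=+1)=\varphi\big(f_{n-1}\circ\dots\circ f_i(a\gG)+2h_n
+f_{n+1}\circ\dots\circ f_j(b\gG)\big),
\]
where an empty composition is the identity. Replacing $a\gG$ by $l_{i-1}$ and
$b\gG$ by $r_{j+1}$ turns the argument of $\varphi$ into $m_n$. Each replacement
is a change of at most $2\gG$, each $f_k$ is $\rho$-Lipschitz, and
$0\le\varphi'\le1/4$.
\end{proof}

\subsection{A law of large numbers}

\begin{proposition}\label{th:lln}
Let $s_n=F((h_{n+k})_{k\in\bbZ})$, with $F:\bbR^\bbZ\to\{-1,0,+1\}$ measurable,
and set
\[
d_n:=\varphi(m_n)\ind_{\{s_n\le0\}}+\varphi(-m_n)\ind_{\{s_n\ge0\}}.
\]
For almost every $h$ and all $a,b$, the average
$N^{-1}\sum_{n=1}^N\ind_{\{\gs_n\ne s_n\}}$ converges to $\bbE[d_0]$ in
$\bP^{ab}_{1,N}$-probability.
\end{proposition}

\begin{proof}
Let $Y_n:=\ind_{\{\gs_n\ne s_n\}}-d_n\in[-1,1]$, and note that $Y_n=0$ when
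$s_n=0$. Given $\gs_1,\dots,\gs_k$, the remaining spins have law
$\bP^{\gs_kb}_{k+1,N}$. So Lemma~\ref{th:marginal} gives
$|\bE^{ab}_{1,N}[Y_kY_n]|\le\gG(\rho^{n-k-1}+\rho^{N-n})$ for $1\le k<n\le N$.
Summing, we obtain
\[
\bE^{ab}_{1,N}\Big[\Big(\frac1N\sum_{n=1}^NY_n\Big)^2\Big]
\le\frac1N\Big(1+\frac{4\gG}{1-\rho}\Big).
\]
By the ergodic theorem, $N^{-1}\sum_{n=1}^Nd_n\to\bbE[d_0]$ for almost every $h$.
\end{proof}

\section{The hard wall chains and the proof of the theorem}\label{sec:hard}

\subsection{The hard wall chains}
Let $\bs_\gG(x):=\max(-\gG,\min(x,\gG))$. Define $\ls_n$ and $\rs_n$ by
\eqref{eq:lr} with $\bs_\gG$ in place of $b_\gG$. The limits exist for the same
reason as before, and
\begin{equation}\label{eq:hat}
\ls_n=\bs_\gG(\ls_{n-1}+2h_n),\qquad \rs_n=\bs_\gG(\rs_{n+1}+2h_n).
\end{equation}
Set $\ms_n:=\ls_{n-1}+2h_n+\rs_{n+1}$. By construction, $(l_n,\ls_n)$ is a fixed
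measurable function of $(h_n,h_{n-1},\dots)$, and $(r_n,\rs_n)$ is the same
function of $(h_n,h_{n+1},\dots)$. In particular, all these pairs have the same
law.

We need two facts about these chains. The first is deterministic. We use the
convention $\sign(0)=0$.

\begin{proposition}\label{th:sign}
If $S$ is unbounded above and below, then $s^{(F,+)}_n=\sign(\ms_n)$ for every
$n>\tu_2$.
\end{proposition}

The second is the only estimate in which the disorder is used quantitatively.

\begin{proposition}\label{th:key}
There is a constant $K$, depending only on the law of $h_1$, such that for all
$\gG>0$ and $y\in\bbR$,
\[
\bbE\big[e^{l_0-y};\ \ls_0\le y\big]\le\frac K\gG
\qquad\text{and}\qquad
\bbE\big[e^{-l_0-y};\ -\ls_0\le y\big]\le\frac K\gG.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}
Apply Proposition~\ref{th:lln} with $s_n=\sign(\ms_n)$. By
Proposition~\ref{th:sign}, this sequence almost surely differs from $s^{(F,+)}$ at
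only finitely many sites $n\ge1$. So \eqref{eq:main1} holds with
\begin{equation}\label{eq:D}
D_\gG=\bbE\big[\varphi(m_0);\ \ms_0\le0\big]
+\bbE\big[\varphi(-m_0);\ \ms_0\ge0\big]>0.
\end{equation}

To bound the first term, we pass from $\ms_0$ to $m_0$ one side at a time. Let
$m':=l_{-1}+2h_0+\rs_1$. Since $\varphi(x)\le\min(1,e^x)$, separating the cases
$m'>0$ and $m'\le0$ gives
\begin{equation}\label{eq:swap}
\varphi(m_0)\ind_{\{\ms_0\le0\}}\le
e^{m'}\ind_{\{\ms_0\le0\}}+e^{m_0}\ind_{\{m'\le0\}}.
\end{equation}
The first term on the right is $e^{l_{-1}-y}\ind_{\{\ls_{-1}\le y\}}$ with
$y=-2h_0-\rs_1$, and this $y$ is independent of $(l_{-1},\ls_{-1})$. The second is
$e^{r_1-y}\ind_{\{\rs_1\le y\}}$ with $y=-l_{-1}-2h_0$, and this $y$ is
independent of $(r_1,\rs_1)$. By Proposition~\ref{th:key}, each of the two has
expectation at most $K/\gG$.

The second term of \eqref{eq:D} is bounded in the same way, by changing the signs
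of $m_0,\ms_0,m'$ in \eqref{eq:swap} and using the second inequality of
Proposition~\ref{th:key}. Therefore $D_\gG\le4K/\gG$. \qed

\begin{rem}\label{rem:lower}
If the law of $h_1$ is symmetric, then $D_\gG$ is exactly of order $1/\gG$ as
$\gG\to\infty$. Indeed, $b_\gG$ is an odd strict contraction, so $r_1$ is an odd
function of $h$, and hence $l_{-1}$ and $-r_1$ are IID. Cut $[-\gG,\gG]$ into at
most $2\gG+1$ intervals of length at most one. The Cauchy--Schwarz inequality
gives $\bbP(|l_{-1}+r_1|\le1)\ge1/(2\gG+1)$. Independently, $|h_0|\le2\vartheta$
with probability at least $3/4$. So \eqref{eq:D} yields
\[
D_\gG\ge\bbE\big[\varphi(-|m_0|)\big]\ge\frac{3\,\varphi(-1-4\vartheta)}{4(2\gG+1)}.
\]
\end{rem}

\section{The comparison estimate}\label{sec:key}

\subsection{A test function}
By Jensen's inequality, $\bbE[e^{\pm h_1}]\in(1,\infty]$. By monotone convergence
we can therefore fix $A>1$ and $\gd>0$, depending only on the law of $h_1$, such
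that
\begin{equation}\label{eq:A}
\bbE\big[\min(A,e^{h_1})\big]\ge1+\gd\qquad\text{and}\qquad
\bbE\big[\min(A,e^{-h_1})\big]\ge1+\gd.
\end{equation}
Define
\[
G(x):=\min\big(A,e^{(x-\gG)/2}\big),\qquad g(x):=G(x)+G(-x).
\]
Then $0\le g\le2A$, and $g(x)\ge e^{(\pm x-\gG)/2}$ for $|x|\le\gG$. For $x\le\gG$
we have $e^{(x-\gG)/2}\le1$, and so $G(x+2t)\ge G(x)\min(A,e^t)$ for every
$t\in\bbR$. With \eqref{eq:A}, this gives
\begin{equation}\label{eq:drift}
\bbE\big[g(x\pm2h_1)\big]\ge(1+\gd)\,g(x)\qquad\text{for }|x|\le\gG.
\end{equation}
The next lemma says that both chains are seldom near the walls.

\begin{lemma}\label{th:walls}
Both $\bbE[g(l_0)]$ and $\bbE[g(\ls_0)]$ are at most
$\eta:=A\vartheta^2/(\gd\gG)$.
\end{lemma}

\begin{proof}
The even function $\Psi(x):=Ax^2/(4\gG)-g(x)$ is nondecreasing on $[0,\infty)$.
Indeed, for $0<x<\gG$, the convexity of $\sinh$ gives
$g'(x)=e^{-\gG/2}\sinh(x/2)\le x/(2\gG)$. For $x>\gG$, apart from one corner
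point, $g'(x)\le A/2\le Ax/(2\gG)$.

Since $|b_\gG(x)|\le|x|$, it follows that $\Psi(l_1)\le\Psi(l_0+2h_1)$. Now $l_1$
has the law of $l_0$, and $h_1$ is centered and independent of $l_0$. So, by
\eqref{eq:drift},
\[
\bbE[\Psi(l_0)]\le\bbE[\Psi(l_0+2h_1)]
\le\bbE[\Psi(l_0)]+\frac{A\vartheta^2}\gG-\gd\,\bbE[g(l_0)].
\]
This is the claim for $l_0$. The same proof applies to $\ls_0$, because
$|\bs_\gG(x)|\le|x|$.
\end{proof}

\subsection{Proof of Proposition~\ref{th:key}}
Let $u(y):=\bbE[e^{l_0-y};\ \ls_0\le y]$ and $I:=[-\gG,\gG)\subset\bbR$. Note that
$0\le u\le e^{2\gG}$.

\smallskip\noindent\emph{Outside $I$.} If $y<-\gG$, then $u(y)=0$. If $y\ge\gG$,
then $u(y)\le\bbE[e^{l_0-\gG}]\le\bbE[g(l_0)]\le\eta$.

\smallskip\noindent\emph{Inside $I$.} Let $y\in I$. Then $\ls_1\le y$ if and only
if $\ls_0\le y-2h_1$. By \eqref{eq:b}, we also have
$e^{l_1}\le e^{l_0+2h_1}+e^{-\gG}$. Computing $u(y)$ with $(l_1,\ls_1)$, and using
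that $h_1$ is independent of $(l_0,\ls_0)$, we get
\[
u(y)\le\bbE\big[u(y-2h_1)\big]+e^{-\gG-y}\,\bbP(\ls_1\le y).
\]
On the event $\{\ls_1\le y\}$ we have
$e^{-\gG-y}\le e^{(-y-\gG)/2}e^{(-\ls_1-\gG)/2}\le g(y)g(\ls_1)$. So
Lemma~\ref{th:walls} gives
\begin{equation}\label{eq:sub}
u(y)\le\bbE\big[u(y-2h_1)\big]+\eta\,g(y).
\end{equation}

\smallskip\noindent\emph{The maximum principle.} By \eqref{eq:drift} and
\eqref{eq:sub}, the bounded function $v:=u+(\eta/\gd)g$ satisfies
$v(y)\le\bbE[v(y-2h_1)]$ for $y\in I$. Let $\tau$ be the almost surely finite time
at which the walk $(y-2S_k)_{k\ge0}$ first lies outside $I$. Then
$v(y-2S_{k\wedge\tau})$ is a bounded submartingale. Hence, for every $y\in\bbR$,
\[
u(y)\le v(y)\le\sup_{\bbR\setminus I}v\le\eta\Big(1+\frac{2A}\gd\Big)=\frac K\gG,
\qquad K:=\frac{A\vartheta^2}\gd\Big(1+\frac{2A}\gd\Big).
\]

This is the first inequality. Since $b_\gG$ and $\bs_\gG$ are odd, $(-l,-\ls)$
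obeys the same recursions as $(l,\ls)$, with $-h$ in place of $h$. As $g$ is even
and \eqref{eq:drift} holds for both signs, the same argument gives the second
inequality. \qed

\section{Proof of Proposition~\ref{th:sign}}\label{sec:sign}

For $n\ge0$ set $L_n:=S_n-\ls_n/2$ and $R_n:=S_n+\rs_{n+1}/2$. Let $\pi_n(x)$ be
the point of the real interval $[S_n-J,S_n+J]$ that is nearest to $x$. Then
\eqref{eq:hat} and the definition of $\ms_n$ become
\begin{equation}\label{eq:play}
L_n=\pi_n(L_{n-1}),\qquad R_n=\pi_n(R_{n+1}),\qquad \ms_n=2(R_n-L_{n-1}).
\end{equation}
We compute $L$ and $R$ between two consecutive $\gG$-extrema.

\smallskip\noindent\emph{Step 1: the walk between two extrema.}
Let $j\ge2$ be even, and write $p:=\tu_j$ and $q:=\tu_{j+1}$, so that
$p\le\tu_j^+<\ttt_j\le q<\ttt_{j+1}$. By the definitions of these times,
\[
S_p\le S_k<S_p+\gG\le S_{\ttt_j}\le S_q\qquad\text{for }p\le k<\ttt_j.
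\]
On $[\ttt_j,q]$, the walk attains its maximum only at $q$ and has no decrease of
size $\gG$ or more. In particular, $S_k>S_{\ttt_j}-\gG\ge S_p$ there. Together
these facts give:
\begin{itemize}
\item[(a)] $S_q-S_p\ge\gG$;
\item[(b)] $S_p\le S_k\le S_q$ for $k\in[p,q]$; in this interval $S_k=S_q$ only at
$k=q$, and the last $k$ with $S_k=S_p$ is $\tu_j^+$;
\item[(c)] $S_i-S_k<\gG$ whenever $p\le i\le k\le q$.
\end{itemize}
For odd $j\ge1$, the same statements hold for $-S$.

\smallskip\noindent\emph{Step 2: the values of $L$ and $R$.}
Keep $j\ge2$ even. By (a) for the index $j-1$, we have
$L_{\tu_{j-1}}\ge S_{\tu_{j-1}}-J\ge S_p+J$. By (b) for the index $j-1$, the map
$\pi_k$ sends the half-line $[S_p+J,\infty)$ into itself for every
$k\in[\tu_{j-1},p]$. Hence $L_p\ge S_p+J$, and therefore $L_p=S_p+J$. Running $R$
backwards from $\tu_{j+2}$, and using (a) and (b) for the index $j+1$, gives in
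the same way $R_q=S_q-J$.

By (b), (c) and induction, the projections in \eqref{eq:play} never lower $L$ on
the way from $p$ to $q$, and never raise $R$ on the way from $q$ to $p$. So, for
$p<n\le q$,
\[
L_{n-1}=\max(S_p+J,\ M-J),\qquad R_n=\min(S_q-J,\ \mu+J),
\]
where $M:=\max_{p\le i<n}S_i$ and $\mu:=\min_{n\le k\le q}S_k$.

\smallskip\noindent\emph{Step 3: the sign.}
Subtracting, we find for $p<n\le q$ that
\[
\tfrac12\,\ms_n=\min\big\{S_q-S_p-\gG,\ \ \mu-S_p,\ \ S_q-M,\ \ \gG+\mu-M\big\}.
\]
The last two entries are positive, by (b) and (c). The first two are nonnegative,
by (a) and (b). The first is positive if and only if $S_q-S_p>\gG$, and the second
is positive if and only if $n>\tu_j^+$. Comparing with \eqref{eq:Fisher}, we
obtain $\sign(\ms_n)=s^{(F,+)}_n$ for $\tu_j<n\le\tu_{j+1}$.

For odd $j\ge3$, apply Steps 2 and 3 to $(-S,-L,-R)$. This covers every $n>\tu_2$.
\qed

\end{document}
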